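\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{\textbf{Stability of 3D Stratified Plane Couette Flow:\\ A Monotone Energy and Duhamel's Formula}}
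\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao recently proved the linear and nonlinear stability of the Couette flow $(y,0,0)$ for the 3D Boussinesq system with background temperature $\alpha z$. We give a short proof of both results. A weighted sum of the squares of the vertical velocity, the temperature and the vertical vorticity has a time derivative with no cross terms. Together with the conservation of potential vorticity, this gives one monotone quantity on each side of the critical time, and hence a pointwise bound on the linear propagator. Duhamel's formula then reduces nonlinear stability to a quadratic inequality. The argument uses no ghost weights, and dispersion plays no part in the bootstrap. It gives linear inviscid damping for $H^4$ data, and nonlinear stability for data of size $\nu^{29/20}$ whether or not linear lift-up is present.
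\end{abstract}

\tableofcontents

\section{Introduction}

The Boussinesq equations for a velocity $\mathbf V$ and a temperature $T$, with viscosity and thermal diffusivity both equal to $\nu\in(0,1)$, are
\[
\partial_t\mathbf V+\mathbf V\cdot\nabla\mathbf V+\nabla\mathbf P=\nu\Delta\mathbf V+Te_3,\qquad
\nabla\cdot\mathbf V=0,\qquad \partial_tT+\mathbf V\cdot\nabla T=\nu\Delta T .
\]
They have the steady solution $\mathbf V^*=(y,0,0)$, $T^*=\alpha z$ with $\alpha>0$, in which the shear is horizontal and the stratification is vertical. We perturb it on $\Omega_\T=\T\times\R\times\T$ or $\Omega_\R=\T\times\R\times\R$. Put $N=\sqrt\alpha$, $\mathbf V=\mathbf V^*+u$ and $T=T^*+N\psi$. Then
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_tu+y\partial_xu+u_2e_1+\nabla p-\nu\Delta u-N\psi e_3=-u\cdot\nabla u,\qquad \nabla\cdot u=0,\\
&\partial_t\psi+y\partial_x\psi+Nu_3-\nu\Delta\psi=-u\cdot\nabla\psi .
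\end{aligned}\right.
\end{equation}

The transition threshold problem asks for which $\gamma$ all perturbations of size $\nu^\gamma$ remain small. For the 3D Navier--Stokes equations in Sobolev spaces, Bedrossian, Germain and Masmoudi \cite{BGM} obtained $\gamma=3/2$, and Wei and Zhang \cite{WZ} obtained $\gamma=1$. When the shear and the stratification are parallel, buoyancy removes the lift-up effect, and Coti Zelati, Del Zotto and Widmayer \cite{CDW} reached $\gamma=11/12$ for a class of data.

\subsection{Horizontal shear in a stratified fluid}

Plane-wave solutions of the linearization of \eqref{sys} were studied by Bakas and Farrell \cite{BF}, who described how gravity waves interact with potential vorticity (PV) perturbations. The stability theorems are due to Yao \cite{Y1}. He proved inviscid damping of both horizontal velocities, identified a weakened form of lift-up, and proved nonlinear stability on $\Omega_\T$. The rotating problem is treated in \cite{Y2,HLSWX}, under hypotheses that exclude zero rotation.

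The proof in \cite{Y1} uses a one-parameter family of symmetrized unknowns and an energy with a cross term. Its nonlinear part adds a multiplier for vortex stretching, three further time-dependent multipliers, a case analysis of trilinear interactions, and dispersive estimates inside the bootstrap. An appendix there gives a shorter argument for the inviscid linear problem, which needs $H^5$ data and is not used for the nonlinear one.

We reprove the linear theorem \cite[Theorem 1.1]{Y1} and the two nonlinear theorems \cite[Theorems 1.6 and 1.8]{Y1} without this machinery and without using any result of \cite{Y1}. The variants considered there, unequal diffusivities and tilted shear, are not discussed here.

\subsection{Main results}

Write
\[
v=(u,\psi),\qquad w=(u_2,u_3,\psi),\qquad D=1+\alpha^{-1}.
\]
For a function $f$, let $f_0$ be its average in $x$ and $f_{\neq}=f-f_0$. On $\Omega_\T$, let $\wt f$ be the average in $(x,z)$ (the double zero mode) and $\ol f=f_0-\wt f$ (the simple zero mode). Initial velocities are always divergence free.

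\subsubsection{Linear stability}

\begin{theorem}[Linear stability]\label{thm:lin}
Let $\alpha>0$ and $\nu\in(0,1)$, and let $v$ solve \eqref{sys} with the right-hand sides set to zero. Put $f=(u_2,\psi)_0|_{t=0}$.
\begin{itemize}
\item \textbf{Non-zero modes.} On $\Omega_\T$ and on $\Omega_\R$,
\begin{align}
\|v_{\neq}\|_{L^2}&\lesssim D\,e^{-\nu t^3/12}\|v_{\neq}(0)\|_{H^2},\label{L1}\\
\|(u_1,u_2)_{\neq}\|_{L^2}&\lesssim D^{3/2}\jb t^{-1}e^{-\nu t^3/12}\|v_{\neq}(0)\|_{H^4}.\label{L2}
\end{align}
\item \textbf{Lift-up on $\Omega_\R$.} We have
\begin{equation}\label{L3}
\|u_{1,0}\|_{L^\infty}\lesssim\|u_{1,0}(0)\|_{L^\infty}+\nu^{-\frac12}\alpha^{-\frac14}\|f\|_{L^2}.
\end{equation}
If $\int_\R f\,dy=0$, then also
\begin{equation}\label{L4}
\|u_{1,0}\|_{L^\infty}\lesssim\|u_{1,0}(0)\|_{L^\infty}+\alpha^{-\frac12}\Big(\|f\|_{H^{2+}}+\|\jb y^{\frac32+}\jb{\partial_z}^{\frac12+}f\|_{L^2}\Big).
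\end{equation}
\item \textbf{Lift-up on $\Omega_\T$.} We have
\begin{align}
\|\ol u_1\|_{L^2}&\lesssim e^{-\nu t/2}\big(\|\ol u_1(0)\|_{L^2}+\nu^{-1}\|\ol f\|_{L^2}\big),\label{L5}\\
\|\ol u_1\|_{L^\infty}&\lesssim e^{-\nu t/2}\big(\|\ol u_1(0)\|_{L^\infty}+\nu^{-\frac12}\alpha^{-\frac14}\|\ol f\|_{L^2}\big).\label{L6}
\end{align}
If $\int_\R f\,dy=0$, then also
\begin{equation}\label{L7}
\|\ol u_1\|_{L^2}\lesssim e^{-\nu t}\big(\|\ol u_1(0)\|_{L^2}+\alpha^{-\frac12}\|\jb y\partial_z\ol f\|_{L^2}\big).
\end{equation}
\item \textbf{Double zero modes on $\Omega_\T$.} We have $\wt u_2=0$, $\wt u_1=e^{\nu t\partial_y^2}\wt u_1(0)$ and
\begin{equation}\label{L8}
\wt u_3+i\wt\psi=e^{-iNt}e^{\nu t\partial_y^2}(\wt u_3+i\wt\psi)(0).
\end{equation}
\item \textbf{Dispersion.} On $\Omega_\R$ and on $\Omega_\T$ respectively,
\begin{equation}\label{L9}
\|w_0\|_{L^\infty}\lesssim\jb{Nt}^{-\frac12}\|w_0(0)\|_{W^{3,1}},\qquad
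\|\ol w\|_{L^\infty}\lesssim\jb{Nt}^{-\frac13}e^{-\nu t}\|\ol w(0)\|_{W^{3,1}}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{Y1}. There, the estimates corresponding to \eqref{L1} and \eqref{L2} require $H^\sigma$ and $H^{\sigma+2}$ with $\sigma\approx2.315$. Their rate is $e^{-\nu t^3/277}$ and their constant is $C_\alpha=De^{c_1/\alpha}$.
\end{remark}

\subsubsection{Nonlinear stability}

Capital letters $U,\Psi,V,W$ denote $u,\psi,v,w$ in the coordinates $(X,y,z)$, where $X=x-ty$ and the gradient becomes $\nabla_L=(\partial_X,\partial_y-t\partial_X,\partial_z)$. The linearized PV and our energy norm are
\[
\Xi=\partial_XU_2-(\partial_y-t\partial_X)U_1-N^{-1}\partial_z\Psi,\qquad
\|f\|_\X=\|f\|_{L^\infty_tH^s}+\nu^{\frac12}\|\nabla_Lf\|_{L^2_tH^s}.
\]
In the next theorem, $c^{-1}$ and the implicit constants are at most $C_sD^{n}$ for an absolute exponent $n$. In particular they are uniform for $\alpha\gtrsim1$.

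\begin{theorem}[Nonlinear stability]\label{thm:nl}
Let $\alpha>0$, $s\ge4$ and $\nu\in(0,1)$. There is $c>0$, independent of $\nu$, such that if
\[
\|v_\ini\|_{W^{s+4,1}(\Omega_\T)}\le\eps\le c\,\nu^{29/20},
\]
then the solution of \eqref{sys} with data $v_\ini$ is global and satisfies the following bounds.
\begin{itemize}
\item \textbf{Inviscid damping and enhanced dissipation.}
\begin{equation}\label{N1}
\jb t\|(u_1,u_2)_{\neq}\|_{L^2}+\|(u_3,\psi)_{\neq}\|_{L^2}\lesssim e^{-\nu^{1/3}t}\eps .
\end{equation}
\item \textbf{Energy estimates.}
\begin{align}
\|e^{\nu^{1/3}t}(V,\Xi)_{\neq}\|_\X+\nu^{\frac16}\|(V,\Xi)_{\neq}\|_{L^2_tH^s}&\lesssim\eps,\label{N2}\\
\|W_0\|_\X+\|\wt U_1\|_\X+\nu^{\frac12}\|\partial_y\ol U_1\|_{L^2_tH^s}&\lesssim\eps.\label{N3}
\end{align}
\item \textbf{Dispersion.}
\begin{equation}\label{N4}
\|\ol w\|_{L^\infty}\lesssim\jb{Nt}^{-\frac13}e^{-\nu t}\eps+\alpha^{-\frac16}\nu^{-\frac23}\eps^2 .
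\end{equation}
\item \textbf{The streak, for general data.} With $M_1=1+\nu^{-1/2}\alpha^{-1/4}$,
\begin{equation}\label{N5}
\|\ol U_1\|_\X\lesssim M_1\eps,\qquad \|\ol u_1\|_{L^\infty}\lesssim M_1e^{-\nu t/2}\eps+\nu^{-\frac32}\eps^2 .
\end{equation}
\item \textbf{The streak, without linear lift-up.} Suppose in addition that
\begin{equation}\label{mean}
\int_{\T\times\R}(u_2,\psi)_\ini\,dx\,dy=0,\qquad \|\jb y\partial_z\jb\nabla^s(u_2,\psi)_\ini\|_{L^2}\le\eps .
\end{equation}
Then, with $M_2=1+\alpha^{-1/4}\nu^{-3/2}\eps$,
\begin{equation}\label{N6}
\|\ol U_1\|_\X\lesssim M_2\eps,\qquad
\|\ol u_1\|_{L^\infty}\lesssim e^{-\nu t}\eps+\big(M_2\nu^{-1}+\alpha^{-\frac5{12}}\nu^{-\frac76}\big)\eps^2 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
This contains both nonlinear theorems of \cite{Y1}. They assume $\eps\lesssim C_\alpha^{-1}\nu^\gamma$ with $\gamma\ge1+\frac{\sqrt2}3>1.47>\frac{29}{20}$, and $C_\alpha$ dominates every power of $D$.

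Theorem 1.8 there asserts \eqref{N1}--\eqref{N5}, in a slightly weaker form, with $\gamma=\frac76+\frac{\sqrt2}3$ when $\alpha\sim1$ and $\gamma=1+\frac{\sqrt2}3$ when $\alpha\gtrsim\nu^{-2/3}$.

Theorem 1.6 there takes $\gamma=1+\frac{\sqrt2}3$. It assumes \eqref{mean} with a stronger weight, and $\alpha\gtrsim1+\nu^{6\Upsilon-4+2\sqrt2}$ for some $\Upsilon\in[0,\frac13]$. Its bounds for the streak are \eqref{N6} with $\nu^{-\Upsilon}$ in place of $M_2$, together with the last term of \eqref{N3}. Under these hypotheses
\[
M_2\lesssim1+\alpha^{-\frac16}\nu^{\frac{\sqrt2}3-\frac12}\lesssim1+\nu^{\frac16-\Upsilon}\lesssim\nu^{-\Upsilon}.
\]
We do not claim that the exponent $29/20$ is optimal.
\end{remark}

\subsection{Notation}

We write $\jb a=(1+|a|^2)^{1/2}$ and often use Peetre's inequality $\jb{a+b}\le\sqrt2\jb a\jb b$. An exponent $a+$ means $a$ plus a fixed small positive number. The variable dual to $(X,y,z)$ is $\xi=(k,\eta,l)$, and
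\[
\xi_t=(k,\eta-kt,l),\qquad \rho=|(\eta,l)|,\qquad P(t,t')=\nu\int_{t'}^t|\xi_\sigma|^2\,d\sigma .
\]
For $k\ne0$ and $t\ge t'$, direct integration gives
\begin{equation}\label{P}
P(t,t')\ge\nu(t-t')^3/12,\qquad P(t,t')\ge\nu\jb l^2(t-t').
\end{equation}
We also use the weighted Wiener norm $\|f\|_{A^s}=\|\jb\xi^s\wh f\|_{L^1_\xi}$.

\subsection{Main difficulties and proof strategy}

The first difficulty is the coupling of $u_3$, $\psi$ and the vertical vorticity in the non-zero modes. One choice of weights cancels every cross term in the energy identity; see \eqref{G}. The relative weight of $u_3$ and the vorticity in this choice is noted in \cite[Section 1.4]{Y1}, but set aside because it has the wrong scaling at large times. Our observation is that the scaling does no harm. The conserved PV supplies the missing control of the vorticity, and the two remaining terms in the identity have opposite signs, which switch only at the critical time. The resulting argument is modelled on Sonin's monotonicity method for second-order equations \cite[\S7.31]{Sz}.

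The second difficulty is that lift-up makes $\ol U_1$ large in $H^s$. But lift-up only amplifies frequencies near $\eta=0$. For integrable data, the linear lift-up therefore costs an arbitrarily small power of $\nu$ in $A^s$, and that norm suffices for multiplication on $H^s$. This is why one bootstrap covers both nonlinear theorems.

From \cite{Y1} we take the use of $\Xi$ to recover $(u_1,u_2)$, the use of the sign change at the critical time, the weak lift-up bound \eqref{h2}, and the idea of subtracting the linear lift-up from $\ol U_1$. That $\ol U_1$ does not force the other zero modes, and that $\wt U_2=0$, is exploited in \cite{BGM,CDW}. Deriving a threshold from a linear bound and a quadratic estimate is a classical scheme; see \cite{KLH}.

Section \ref{sec:lin} proves Theorem \ref{thm:lin}, and Section \ref{sec:nl} proves Theorem \ref{thm:nl}. The appendix contains an oscillatory integral estimate that is needed only for \eqref{L9} and \eqref{N4}.

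\section{Linear stability of the plane Couette flow}\label{sec:lin}

After eliminating the pressure, the inviscid linearized system in the moving frame is
\begin{equation}\label{ode}
\partial_t\wh U=-\wh U_2e_1+N\wh\Psi e_3+\frac{\xi_t}{|\xi_t|^2}\big(2k\wh U_2-Nl\wh\Psi\big),\qquad
\partial_t\wh\Psi=-N\wh U_3,\qquad \xi_t\cdot\wh U=0 .
\end{equation}
Let $S(t,t')$ be its solution operator, defined on vectors that satisfy the constraint at time $t'$. Since the two diffusivities are equal, the viscous solution operator is $e^{-P(t,t')}S(t,t')$.

\subsection{Inviscid damping and enhanced dissipation}

\begin{lemma}\label{lem:key}
Let $k\neq0$. Then $\wh\Xi$ is constant along solutions of \eqref{ode}, and for $t\ge t'$,
\begin{equation}\label{key}
|S(t,t')|\lesssim D\,|\xi_{t'}|\,\min\big\{\jb l,\jb{t-t'}^2\big\}.
\end{equation}
Moreover, every vector $\wh V$ with $\xi_t\cdot\wh U=0$ satisfies
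\begin{equation}\label{divcurl}
|\wh\Xi|\le D^{\frac12}|\xi_t||\wh V|,\qquad
|\wh U_1|+|\wh U_2|\lesssim\frac{\jb\eta}{\jb t}\big(|\wh\Xi|+D^{\frac12}|l||\wh V|\big).
\end{equation}
\end{lemma}

\begin{proof}
The coefficients of \eqref{ode} are real, so it suffices to consider a real solution, which we call $(u,\psi)$ in this proof. Put
\[
\tau=t-\frac\eta k,\qquad\lambda=\frac lk,\qquad g=1+\tau^2,\qquad r=g+\lambda^2,\qquad a=\frac gr,\qquad b=\frac2{g^2}.
\]

\emph{Step 1: the energy identity.} With $\mathsf p=(2u_2-N\lambda\psi)/r$, the system reads
\[
u_1'=-u_2+\mathsf p,\quad u_2'=-\tau\mathsf p,\quad u_3'=N\psi+\lambda\mathsf p,\quad\psi'=-Nu_3,\qquad u_1-\tau u_2+\lambda u_3=0 .
\]
Let $\omega=u_2+\tau u_1$, so that $ik\omega$ is the vertical vorticity, and let $\phi=u_3/a$. The constraint gives
\begin{equation}\label{uh}
u_1=\frac{\tau\omega-\lambda u_3}g,\qquad u_2=\frac{\omega+\tau\lambda u_3}g,\qquad u_1^2+u_2^2=\frac{\omega^2+\lambda^2u_3^2}g .
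\end{equation}
We have $\omega'=u_1-\tau u_2=-\lambda u_3$. Also $u_3'=aN\psi+2\lambda u_2/r$ and $(1/a)'=-2\tau\lambda^2/g^2$, so $\phi'=N\psi+2\lambda u_2/g-2\tau\lambda^2u_3/g^2$. By \eqref{uh} we arrive at
\begin{equation}\label{three}
\phi'=N\psi+\lambda b\,\omega,\qquad\psi'=-Na\phi,\qquad\omega'=-\lambda a\phi .
\end{equation}
Therefore
\begin{equation}\label{G}
\boxed{\,G:=a\phi^2+\psi^2+b\omega^2\quad\text{satisfies}\quad G'=a'\phi^2+b'\omega^2 .\,}
\end{equation}
The physical energy $E=|u|^2+\psi^2$ satisfies
\[
E=a\phi^2+\psi^2+\omega^2/g,\qquad G\le2E,\qquad E'=-2u_1u_2 .
\]
Let $\mu=\lambda/N$ and $q=\omega-\mu\psi$. Then $\wh\Xi=ikq$, and $q$ is constant by \eqref{three}. Cauchy--Schwarz gives $q^2\le(g+\mu^2)E\le DrE$, which is the first bound in \eqref{divcurl}. The second follows from \eqref{uh}, since $\omega=q+\mu\psi$ and $g^{-1/2}\lesssim\jb\eta/\jb t$.

\emph{Step 2: monotonicity.} Put $m=1+\mu^2\le Dr$ and $H=G+q^2/m$, so that $H'=G'$. Since $\omega^2\le2q^2+2\mu^2\psi^2\le2m(q^2/m+\psi^2)$, we have
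\[
H\ge a\phi^2\qquad\text{and}\qquad H\ge\Big(b+\frac1{2m}\Big)\omega^2 .
\]
For $\tau\le0$ we have $a'\le0\le b'$, so $H'\le b'\omega^2$. For $\tau\ge0$ we have $b'\le0\le a'$, so $H'\le a'\phi^2$. Hence
\[
\frac H{b+\frac1{2m}}\ \text{ is nonincreasing for }\tau\le0,\qquad
\frac Ha\ \text{ is nonincreasing for }\tau\ge0 .
\]
Fix $\tau_0\le\tau$, and let $\tau_1$ be the point of $[\tau_0,\tau]$ closest to $0$. Put $Q=Dr(\tau_0)E(\tau_0)$. Then $q^2\le Q$ and $mH(\tau_0)\le3Q$. Since $0<b\le2$, the first monotonicity gives $H(\tau_1)\le(1+4m)H(\tau_0)\le15Q$. The second then gives
\begin{equation}\label{Hb}
H(\tau)\le15\,\frac{a(\tau)}{a(\tau_1)}\,Q .
\end{equation}

\emph{Step 3: two bounds for $E$.} First, $\lambda^2/g\le1/a\le1+\lambda^2$, so \eqref{Hb} yields
\[
E\le H+2q^2+\frac{2\mu^2\psi^2}g\le2D\frac Ha+2q^2\lesssim D(1+\lambda^2)Q .
\]
Second, $a(\tau)/a(\tau_1)\le g(\tau)/g(\tau_1)\le2\jb{\tau-\tau_0}^2$. By \eqref{uh} we have $|u_2|\le2\sqrt G$, because $\lambda^2u_3^2/g\le a\phi^2$. Thus
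\[
|(\sqrt E)'|\le|u_2|\lesssim\jb{\tau-\tau_0}\sqrt Q,\qquad\text{and so}\qquad\sqrt{E(\tau)}\lesssim\jb{\tau-\tau_0}^2\sqrt Q .
\]
Take $\tau_0=t'-\eta/k$. Since $|\lambda|\le|l|$ and $r(\tau_0)\le|\xi_{t'}|^2$, the two bounds give \eqref{key}.
\end{proof}

For the viscous linear problem, Lemma \ref{lem:key} and \eqref{P} give
\[
|\wh V(t)|\lesssim D\jb\xi^2e^{-\nu t^3/12}|\wh V(0)|,\qquad
|\wh\Xi(t)|\le D^{\frac12}|\xi|\,e^{-\nu t^3/12}|\wh V(0)|\qquad(k\ne0).
\]
Estimates \eqref{L1} and \eqref{L2} follow from these, \eqref{divcurl} and Plancherel's theorem.

\subsection{The lift-up effect of the zero modes}

Let $k=0$. The constraint means that $(\wh U_2,\wh U_3)=\chi\,(-l,\eta)/\rho$, where $\chi=(\eta\wh U_3-l\wh U_2)/\rho$. With $\varpi=N\eta/\rho$, system \eqref{ode} becomes
\begin{equation}\label{rot}
\partial_t\chi=\varpi\wh\Psi,\qquad\partial_t\wh\Psi=-\varpi\chi,\qquad\partial_t\wh U_1=-\wh U_2 .
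\end{equation}
So $(\chi,\wh\Psi)$ rotates and $|\wh W|$ is constant. For $l=0$ we get $\wh U_2=0$ and the double zero formulas \eqref{L8}. Integrating the last equation and restoring viscosity, we find $u_{1,0}(t)=e^{\nu t\Delta}u_{1,0}(0)+\cL(t)w_0(0)$, where
\[
\wh{\cL(t)w}=e^{-\nu t\rho^2}\Big(-\frac{\sin\varpi t}\varpi\,\wh u_2+\frac l\rho\,\frac{1-\cos\varpi t}\varpi\,\wh\psi\Big).
\]
In particular
\begin{equation}\label{h}
|\wh{\cL(t)w}|\le e^{-\nu t\rho^2}h(t)\big(|\wh u_2|+|\wh\psi|\big),\qquad h(t)=\min\Big\{t,\frac{2\rho}{N|\eta|}\Big\}.
\end{equation}

\begin{lemma}\label{lem:h}
For $(\eta,l)$ ranging over $\R^2$ or over $\R\times(\Z\setminus\{0\})$,
\begin{equation}\label{h2}
\|e^{-\nu t\rho^2/2}h(t)\|_{L^2_{\eta,l}}\lesssim(\nu N)^{-\frac12}.
\end{equation}
In the second case we also have, for $0<\gamma<1$,
\begin{equation}\label{h1}
\|\rho^{-3}h(t)\|_{L^1_{\eta,l}}\lesssim_\gamma t^\gamma N^{\gamma-1}.
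\end{equation}
\end{lemma}

\begin{proof}
We have $h\le\min\{t,2|l|/(N|\eta|)\}+\min\{t,2/N\}$. The square of the first term has $\eta$-integral $8t|l|/N$, and the square of the second is at most $2t/N$. Hence
\[
\int_\R h^2e^{-\nu t\rho^2}d\eta\lesssim\frac tN\big(|l|+(\nu t)^{-\frac12}\big)e^{-\nu tl^2}\lesssim\frac tN(\nu t)^{-\frac12}e^{-\nu tl^2/2}.
\]
Integrating in $l$, or summing over $l\neq0$, gives \eqref{h2}. For \eqref{h1}, use $h\le t^\gamma(2\rho/(N|\eta|))^{1-\gamma}$ and $\int_\R\rho^{-2-\gamma}|\eta|^{\gamma-1}d\eta=C_\gamma l^{-2}$.
\end{proof}

The heat semigroup is a contraction on $L^\infty(\R^2)$. On functions on $\R\times\T$ with zero $z$-average, it has norm $O(e^{-\nu t})$ in $L^2$ and in $L^\infty$. For the latter, note that the periodic heat kernel minus its mean has $L^1$ norm $\lesssim\min\{1,\sum_{l\neq0}e^{-\nu tl^2}\}$. Now \eqref{L3} and \eqref{L6} follow from \eqref{h}, \eqref{h2} and Cauchy--Schwarz, and \eqref{L5} follows from $h\le t$.

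Suppose next that $\int f\,dy=0$, that is, $\wh f(0,l)=0$. We use
\begin{equation}\label{hm}
h\le\frac2N\Big(1+\frac{|l|}{|\eta|}\Big).
\end{equation}
Hardy's inequality $\|\wh f/\eta\|_{L^2_\eta}\le2\|\partial_\eta\wh f\|_{L^2_\eta}$ gives \eqref{L7}. On $\Omega_\R$, let $f_l$ be the Fourier transform of $f$ in $z$ alone. Then $|\wh f|\le|\eta|\|yf_l\|_{L^1_y}\lesssim|\eta|\|\jb y^{\frac32+}f_l\|_{L^2_y}$. Use this for $|\eta|\le\jb l^{-1}$, and Cauchy--Schwarz elsewhere, to get
\[
\int_\R\frac{|l|}{|\eta|}|\wh f|\,d\eta\lesssim\|\jb y^{\frac32+}f_l\|_{L^2_y}+\jb l^{\frac32}\|\wh f\|_{L^2_\eta}.
\]
Cauchy--Schwarz in $l$, together with $\|\wh f\|_{L^1}\lesssim\|f\|_{H^2}$, gives \eqref{L4}.

\subsection{Dispersive estimates for the zero modes}\label{sec:disp}

\begin{lemma}\label{lem:disp}
Let $\mathsf m$ be a polynomial in $(\eta/\rho,l/\rho)$, and let $K_A$ be the multiplier with symbol $\mathsf m\,e^{iA\eta/\rho}$, where $A\in\R$. Then $\|K_Af\|_{L^\infty}\lesssim\jb A^{-1/2}\|f\|_{W^{3,1}}$ on $\R^2$. On $\R\times\T$, if $f$ has zero $z$-average, then $\|K_Af\|_{L^\infty}\lesssim\jb A^{-1/3}\|f\|_{W^{3,1}}$.
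\end{lemma}

The proof is in the appendix. By \eqref{rot}, the solution operator for $w_0$ is $e^{\nu t\Delta}$ composed with a matrix of finite sums of operators $K_{\pm Nt}$. This proves \eqref{L9} and completes the proof of Theorem \ref{thm:lin}. Since $\chi$ vanishes on gradients, the same formula also represents the solution operator composed with the Leray projection. So \eqref{L9} applies to that composition as well.

\section{Nonlinear stability of the plane Couette flow}\label{sec:nl}

We now work on $\Omega_\T$, and implicit constants may depend on $s$ and polynomially on $D$. The hypothesis on the data gives
\begin{equation}\label{data}
|\wh v_\ini(\xi)|\lesssim\eps\jb\xi^{-s-4},\qquad\text{hence}\qquad\|v_\ini\|_{H^{s+2}}\lesssim\eps .
\end{equation}
By standard local theory there is a unique solution $V\in C([0,t_*];H^s)$ with $\nabla_LV\in L^2_tH^s$, and it continues as long as its $H^s$ norm stays bounded. Until Section \ref{sec:end}, time norms are taken over $[0,t_*]$.

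Let $F=-U\cdot\nabla_LV$, and let $F_W=-U\cdot\nabla_LW$ be its last three components. Let $\Pi_t$ be the orthogonal projection onto $\{\xi_t\cdot\wh U=0\}$. Duhamel's formula is
\begin{equation}\label{duh}
\wh V(t)=e^{-P(t,0)}S(t,0)\wh v_\ini+\int_0^te^{-P(t,t')}S(t,t')\Pi_{t'}\wh F(t')\,dt' .
\end{equation}
For $k=0$ the projection $\Pi$ does not depend on $t$, and it acts only on $(\wh U_2,\wh U_3)$. Thus $\ol U_1=\Gamma+\Lambda+R$, where
\[
\Gamma=e^{\nu t\Delta}\ol u_{1,\ini}+\int_0^te^{\nu(t-t')\Delta}\ol F_1(t')\,dt',\qquad
\Lambda=\cL(t)\ol w_\ini,\qquad R=\int_0^t\cL(t-t')\Pi\ol F_W(t')\,dt' .
\]
Define
\[
\cE=\|e^{\nu^{1/3}t}V_{\neq}\|_\X+\|W_0\|_\X+\|\wt U_1\|_\X,\qquad
\cS=\|\ol U_1-\Lambda\|_\X,\qquad \cB=\cE+\cS+\nu^{-\frac1{20}}\eps .
\]

\begin{proposition}[Bootstrap estimates]\label{prop}
On every interval of existence,
\[
\cE\lesssim\eps+\nu^{-\frac75}\cE\cB,\qquad\cS\lesssim\eps+\nu^{-1}\cE\cB+N^{-\frac12}\nu^{-\frac32}\cE^2 .
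\]
\end{proposition}

We will compare the terms of \eqref{duh} with solutions of a scalar heat equation. For $Y_0(\xi)\ge0$ and $f(t,\xi)\ge0$, put
\[
\cH[Y_0,f](t)=e^{-P(t,0)/4}Y_0+\int_0^te^{-P(t,t')/4}|\xi_{t'}|f(t')\,dt' .
\]
The function $Y=\cH[Y_0,f]$ solves $\partial_tY+\frac\nu4|\xi_t|^2Y=|\xi_t|f$, so $\partial_tY^2+\frac\nu4|\xi_t|^2Y^2\le4\nu^{-1}f^2$. Integrating in $t$ and $\xi$ shows that
\begin{equation}\label{heat}
|\wh g|\lesssim\cH\big[|\wh{g_\ini}|,|\wh f|\big]\quad\Longrightarrow\quad\|g\|_\X\lesssim\|g_\ini\|_{H^s}+\nu^{-\frac12}\|f\|_{L^2_tH^s}.
\end{equation}

\begin{lemma}[The nonlinearity]\label{lem:F}
We have
\begin{equation}\label{F1}
\|e^{\nu^{1/3}t}F_{\neq}\|_{L^2_tH^s}+\||\nabla|^{-1}F_0\|_{L^2_tH^s}\lesssim\nu^{-\frac12}\cE\cB .
\end{equation}
Moreover, there is a function $\beta(t)$ with $\|\beta\|_{L^2_t}\lesssim\nu^{-1/2}\cE^2$ such that
\begin{equation}\label{F2}
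\sup_\xi\,\jb\xi^s\big|\wh{\ol F_W}(t,\xi)\big|+\|\ol F_W(t)\|_{W^{3,1}}\lesssim\beta(t).
\end{equation}
\end{lemma}

\begin{proof}
The space $H^s$ is an algebra. Peetre's and Young's inequalities also give
\begin{equation}\label{prod}
\|fg\|_{H^s}\lesssim\|f\|_{A^s}\|g\|_{H^s},\qquad\jb\xi^s|\wh{fg}(\xi)|\lesssim\|f\|_{H^s}\|g\|_{H^s}.
\end{equation}
By \eqref{h}, \eqref{data} and \eqref{h1} with $\gamma=\frac1{20}$, we have $\|\Lambda(t)\|_{A^{s+1}}\lesssim\eps\,t^{1/20}e^{-\nu t}$. Hence
\begin{equation}\label{wiener}
\|\Lambda\|_{L^\infty_tA^s}+\nu^{\frac12}\|\nabla\Lambda\|_{L^2_tA^s}\lesssim\nu^{-\frac1{20}}\eps .
\end{equation}
Put $V^\flat=(U^\flat,\Psi)=V-\ol U_1e_1$, so that $\|V^\flat\|_\X\le\cE$. Since $\partial_X\ol U_1=0$,
\begin{equation}\label{split}
-F=U^\flat\cdot\nabla_LV^\flat+\ol U_1\partial_XV^\flat+(U^\flat\cdot\nabla\ol U_1)e_1 .
\end{equation}
In each product, put the differentiated factor in $L^2_t$ and the other in $L^\infty_t$. Write $\ol U_1=(\ol U_1-\Lambda)+\Lambda$, and use the algebra property for the first part and \eqref{prod}, \eqref{wiener} for the second. This gives $\|F\|_{L^2_tH^s}\lesssim\nu^{-1/2}\cE\cB$.

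Every product contributing to $F_{\neq}$ has a factor from $V_{\neq}$, which absorbs the weight $e^{\nu^{1/3}t}$. On simple zero modes, $|\nabla|^{-1}$ is bounded. On double zero modes, incompressibility gives $\wt F=-\partial_y\wt{U_2V}$ and $\wt U_2=0$. The latter implies $\|U_2\|_{H^s}\le\|\nabla_LU_2\|_{H^s}$, so
\[
\|U_2V\|_{L^2_tH^s}\lesssim\|U_2\|_{L^2_tH^s}\,\cB\lesssim\nu^{-\frac12}\cE\cB .
\]
This proves \eqref{F1}.

Finally, $\ol U_1\partial_XW$ has zero average in $X$, so $\ol F_W=-\ol{U^\flat\cdot\nabla_LW}$. Then \eqref{F2} holds with $\beta=\|U^\flat\|_{H^s}\|\nabla_LW\|_{H^s}$, by \eqref{prod} and by Leibniz's rule with Cauchy--Schwarz.
\end{proof}

\subsection{Analysis of the non-zero modes}

Let $k\neq0$, $\delta=t-t'\ge0$ and $P=P(t,t')$. By \eqref{P}, $e^{\nu^{1/3}\delta}\lesssim e^{P/4}$. If $\delta\le1$, the minimum in \eqref{key} is at most $2$. If $\delta\ge1$, then \eqref{P} gives
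\[
\min\{\jb l,\jb\delta^2\}\le\jb l^{\frac45}\jb\delta^{\frac25}\le(2P/\nu)^{\frac25}\lesssim\nu^{-\frac25}e^{P/4}.
\]
In both cases, Lemma \ref{lem:key} yields
\[
e^{\nu^{1/3}\delta}e^{-P}|S(t,t')|\lesssim\nu^{-\frac25}|\xi_{t'}|\,e^{-P/4}.
\]
We use this for the integral in \eqref{duh}. For the initial term we use $|S(t,0)|\lesssim\jb\xi^2$ instead. The result is
\[
e^{\nu^{1/3}t}|\wh V|\lesssim\cH\big[\jb\xi^2|\wh v_\ini|,\ \nu^{-\frac25}e^{\nu^{1/3}t}|\wh F|\big].
\]
Since $S$ preserves $\wh\Xi$, the first bound in \eqref{divcurl} gives in the same way
\[
e^{\nu^{1/3}t}|\wh\Xi|\lesssim\cH\big[|\xi||\wh v_\ini|,\ e^{\nu^{1/3}t}|\wh F|\big].
\]
By \eqref{heat}, \eqref{data} and \eqref{F1},
\begin{equation}\label{nz}
\|e^{\nu^{1/3}t}(V,\Xi)_{\neq}\|_\X\lesssim\eps+\nu^{-\frac25-\frac12}\cdot\nu^{-\frac12}\cE\cB=\eps+\nu^{-\frac75}\cE\cB .
\end{equation}

\subsection{Analysis of the zero modes}

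By \eqref{rot}, $S$ preserves $|\wh W|$ when $k=0$, and it preserves $\wh U_1$ when $k=l=0$. So the Fourier transforms of $W_0$, $\wt U_1$ and $\Gamma$ are all bounded by $\cH[|\wh v_\ini|,\rho^{-1}|\wh F|]$ at $k=0$. Since $|\eta|h\le2\rho/N$, the same bound holds, up to a constant, for $\rho^{-1}|\eta||\wh\Lambda+\wh R|$. By \eqref{heat} and \eqref{F1},
\begin{equation}\label{z}
\|W_0\|_\X+\|\wt U_1\|_\X+\|\Gamma\|_\X+\nu^{\frac12}\|\partial_y\ol U_1\|_{L^2_tH^s}\lesssim\eps+\nu^{-1}\cE\cB .
\end{equation}

It remains to estimate the nonlinear lift-up $R$. By \eqref{h} and \eqref{F2},
\begin{equation}\label{Rhat}
|\wh R(t)|\lesssim\jb\rho^{-s}\int_0^te^{-\nu\delta\rho^2}h(\delta)\beta(t-\delta)\,d\delta .
\end{equation}
For $\rho\ge1$ and $j=0,1$ we have $\rho^je^{-\nu\delta\rho^2/2}\lesssim(\nu\delta)^{-j/2}e^{-\nu\delta/4}$. Minkowski's inequality and \eqref{h2} then give
\[
\|\nabla^jR(t)\|_{H^s}\lesssim(\nu N)^{-\frac12}\int_0^t(\nu\delta)^{-\frac j2}e^{-\nu\delta/4}\beta(t-\delta)\,d\delta .
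\]
For $j=0$ the kernel has $L^2_\delta$ norm $O(\nu^{-1/2})$, and for $j=1$ it has $L^1_\delta$ norm $O(\nu^{-1})$. Young's inequality in time yields
\begin{equation}\label{R}
\|R\|_\X\lesssim(\nu N)^{-\frac12}\nu^{-\frac12}\|\beta\|_{L^2_t}\lesssim N^{-\frac12}\nu^{-\frac32}\cE^2 .
\end{equation}
Since $\cS\le\|\Gamma\|_\X+\|R\|_\X$, estimates \eqref{nz}, \eqref{z} and \eqref{R} prove Proposition \ref{prop}.\qed

\subsection{Proof of Theorem \ref{thm:nl}}\label{sec:end}

\noindent\textbf{Global existence.} Let $\cD=\cE+\nu^{1/20}\cS$, so that $\cB\le\nu^{-1/20}(\cD+\eps)$. Since $\frac75+\frac1{20}=\frac32-\frac1{20}=\frac{29}{20}$, Proposition \ref{prop} gives
\[
\cD\le C\eps+C\nu^{-\frac{29}{20}}\cD(\cD+\eps)
\]
for some $C\ge1$. The quantity $\cD$ is continuous in $t_*$, and after enlarging $C$ it is at most $C\eps$ at $t_*=0$. Take $c=1/(12C^2)$. Then $\cD\le3C\eps$ implies $\cD\le2C\eps$, so $\cD\le2C\eps$ throughout the interval of existence. Also, by \eqref{h}, \eqref{h2} and \eqref{data},
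\begin{equation}\label{Lam}
\|\Lambda(t)\|_{H^{s+1}}\lesssim(\nu N)^{-\frac12}e^{-\nu t/2}\eps .
\end{equation}
So $\|V\|_{H^s}$ stays bounded and the solution is global. On $[0,\infty)$ we now have
\[
\cE\lesssim\eps,\qquad\nu^{-\frac75}\cE\cB\lesssim\eps,\qquad\|\beta\|_{L^2_t}\lesssim\nu^{-\frac12}\eps^2 .
\]

\smallskip\noindent\textbf{Energy estimates and damping.} Estimates \eqref{nz} and \eqref{z} give \eqref{N2} and \eqref{N3}; the $L^2_tH^s$ term in \eqref{N2} comes from integrating the exponential decay. Then \eqref{N1} follows from \eqref{N2} and the second bound in \eqref{divcurl}, because $s\geq2$.

\smallskip\noindent\textbf{Dispersion.} By Section \ref{sec:disp}, \eqref{duh} and \eqref{F2},
\[
\|\ol w(t)\|_{L^\infty}\lesssim\jb{Nt}^{-\frac13}e^{-\nu t}\eps+\int_0^t(N\delta)^{-\frac13}e^{-\nu\delta}\beta(t-\delta)\,d\delta .
\]
The kernel has $L^2_\delta$ norm $O(N^{-1/3}\nu^{-1/6})$, which proves \eqref{N4}.

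\smallskip\noindent\textbf{The streak.} By \eqref{z} and \eqref{R},
\begin{equation}\label{s1}
\|\ol U_1\|_\X\lesssim\|\Lambda\|_\X+M_2\eps .
\end{equation}
The algebra property applied to \eqref{split} gives $\|\ol F_1\|_{L^2_tH^s}\lesssim\nu^{-1/2}\eps(\eps+\|\ol U_1\|_\X)$. Hence
\[
\|\Gamma(t)\|_{L^\infty}\lesssim e^{-\nu t}\eps+\int_0^te^{-\nu(t-t')}\|\ol F_1(t')\|_{H^s}\,dt'\lesssim e^{-\nu t}\eps+\nu^{-1}\eps\big(\eps+\|\ol U_1\|_\X\big).
\]
By \eqref{Rhat} and \eqref{h1} with $\gamma=\frac16$,
\[
\|R(t)\|_{L^\infty}\lesssim N^{-\frac56}\int_0^t\delta^{\frac16}e^{-\nu\delta}\beta(t-\delta)\,d\delta\lesssim N^{-\frac56}\nu^{-\frac76}\eps^2 .
\]
Altogether,
\begin{equation}\label{s2}
\|\ol u_1(t)\|_{L^\infty}\lesssim\|\Lambda(t)\|_{H^s}+e^{-\nu t}\eps+\nu^{-1}\eps\big(\eps+\|\ol U_1\|_\X\big)+\alpha^{-\frac5{12}}\nu^{-\frac76}\eps^2 .
\end{equation}

For general data, \eqref{Lam} gives $\|\Lambda\|_\X\lesssim M_1\eps$, and $M_2\le M_1$ because $\eps\le\nu$. So \eqref{s1}, \eqref{s2} and \eqref{Lam} prove \eqref{N5}.

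Under \eqref{mean}, apply \eqref{hm} and Hardy's inequality to $\partial_z\jb\nabla^s(\ol u_2,\ol\psi)_\ini$, whose Fourier transform vanishes at $\eta=0$. This gives $|\wh\Lambda|\le e^{-\nu t\rho^2}|\wh g|$ for some time-independent $g$ with $\|g\|_{H^s}\lesssim\eps$. Therefore $\|\Lambda\|_\X\lesssim\eps$ and $\|\Lambda(t)\|_{H^s}\lesssim e^{-\nu t}\eps$. Now \eqref{s1} and \eqref{s2} prove \eqref{N6}.\qed

\appendix
\section{Appendix: proof of Lemma \ref{lem:disp}}

The rate $\frac12$ on $\R^2$ goes back to Elgindi and Widmayer \cite{EW}. The rate $\frac13$ on $\R\times\T$ is proved in \cite{CDW} for a related phase and in \cite{Y1} for this one. The argument below avoids dyadic decompositions.

We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} in the following form. Let $\varphi$ be real and smooth on an interval $I$, with $|\varphi^{(j)}|\ge\kappa>0$. Suppose that $j\in\{2,3\}$, or that $j=1$ and $\varphi'$ is monotone. Then
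\[
\Big|\int_Ie^{i\varphi}d\,\Big|\lesssim\kappa^{-1/j}\big(\|d\|_{L^\infty(I)}+\|d'\|_{L^1(I)}\big)\qquad\text{for every }d\in C^1(I).
\]

With $g=(1-\Delta)f$ we have $f=(1-\Delta)^{-2}\big(g-\partial_y(\partial_yg)-\partial_z(\partial_zg)\big)$, and $\|(g,\nabla g)\|_{L^1}\lesssim\|f\|_{W^{3,1}}$. It therefore suffices to bound, uniformly in $(y,z)$, the kernels
\[
\mathcal K=\iint e^{i(y\eta+zl+A\eta/\rho)}d(\eta,l)\,d\eta\,dl,\qquad\text{where}\quad|d|+\rho|\nabla d|\lesssim\jb\rho^{-3}.
\]
On $\R\times\T$ the $l$-integral is a sum over $l\neq0$. These kernels are bounded, so we may assume $|A|\ge1$.

\smallskip\noindent\textbf{The plane.} Write $(\eta,l)=\rho(\cos\theta,\sin\theta)$. For fixed $\rho$, the phase equals $B\cos(\theta-\theta_0)$ for some $\theta_0$ and some $B\ge|A+\rho y|$. Apply van der Corput's lemma with $j=2$ on the arcs where $|\cos(\theta-\theta_0)|\ge\frac12$. Cut the two remaining arcs at their midpoints and apply it with $j=1$. Together with the trivial bound for $B\le1$, this shows that the $\theta$-integral is $O(B^{-1/2}\jb\rho^{-3})$. Hence
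\[
|\mathcal K|\lesssim|A|^{-\frac12}\int_0^\infty\jb\rho^{-2}|1-\rho/\rho_0|^{-\frac12}d\rho,\qquad\rho_0=|A/y|\in(0,\infty].
\]
The interval $[\rho_0/2,2\rho_0]$ contributes $O(\rho_0\jb{\rho_0}^{-2})$ to the last integral, and its complement contributes $O(1)$. So $|\mathcal K|\lesssim|A|^{-1/2}$.

\smallskip\noindent\textbf{The cylinder.} Fix $l\neq0$. Then $\eta/\rho=\Phi(\eta/|l|)$, where
\[
\Phi(\zeta)=\zeta\jb\zeta^{-1},\qquad\Phi''=-3\zeta\jb\zeta^{-5},\qquad\Phi'''=3(4\zeta^2-1)\jb\zeta^{-7}.
\]
We have $|\Phi'''|\gtrsim1$ for $|\zeta|\le\frac14$, and $|\Phi''|\gtrsim\jb\zeta^{-4}$ for $|\zeta|\geq\frac14$. By van der Corput's lemma, the primitive $J(\eta)=\int_0^\eta e^{i(y\eta'+A\Phi(\eta'/|l|))}d\eta'$ satisfies
\[
|J(\eta)|\lesssim|l|\big(|A|^{-\frac13}+|A|^{-\frac12}\jb{\eta/l}^2\big)\lesssim|A|^{-\frac13}\rho^2/|l| .
\]
Integrate by parts in $\eta$. The boundary terms vanish, so the contribution of $l$ to $\mathcal K$ is at most
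\[
\int_\R|J||\partial_\eta d|\,d\eta\lesssim\frac{|A|^{-1/3}}{|l|}\int_\R\frac{d\eta}{\rho^2}=\pi|A|^{-\frac13}l^{-2}.
\]
Summing over $l\ne0$ finishes the proof.\qed

\end{document}
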